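# Periodic Orbits in Periodic Wind-Tree Models with Many Trees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In the wind-tree model of P. and T. Ehrenfest [EE] a point particle flies through the plane at unit speed and is reflected elastically by rectangular obstacles, the *trees*, whose sides are parallel to the axes. We consider periodic models, in which $k$ trees are planted in a unit cell and the cell is repeated by $\mathbf Z^2$. In a bounded rational polygon the periodic orbits are dense in the phase space [BGKT]. This says little about the wind-tree model, because an orbit which closes up modulo $\mathbf Z^2$ may drift to infinity in the plane. Our main result is

**Theorem 1.** *For every $k\ge 1$ and almost every periodic wind-tree table with $k$ trees per cell, the periodic points of the billiard flow in the plane are dense in the phase space. The same holds for almost every table whose trees are equal squares.*

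For the same tables we prove that the number of periodic families grows quadratically and that the flow is recurrent in almost every direction. The exceptional tables lie in a locally finite union of proper affine subspaces of the parameter space.

The earlier work we know on these questions for periodic wind-tree tables concerns one symmetric tree per cell, the model of Hardy and Weber [HW]. Hubert, Lelièvre and Troubetzkoy proved density of periodic orbits and recurrence for a residual set of rectangles [HLT]. Avila and Hubert proved recurrence for every rectangle [AH], and Frączek and Hubert treated other lattices [FH]. Pardo counted the periodic orbits for one tree with two axes of symmetry [P]. Our only addition for $k=1$ is density for every rectangle, which could also be extracted from [AH] and [BGKT]. What is new is that the number of trees is arbitrary and their arrangement has no symmetry. See [CG] for the recurrence problem on general periodic tables, and [MT] for topologically generic non-periodic ones. We do not settle the exceptional periodic tables, nor the random non-periodic model.

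Section 2 describes the tables and the results we quote. Section 3 contains the precise statements, and section 4 the proofs.

## 2. Description of the periodic wind-tree model

A *table* $P$ is obtained from the torus $\mathbf T^2=\mathbf R^2/\mathbf Z^2$ by removing the interiors of $k$ disjoint closed rectangles, of widths $a_i<1$ and heights $b_i<1$. The billiard is played in the preimage $\tilde P\subset\mathbf R^2$, and its phase space is $\tilde P\times \mathbf S^1$. Orbits which hit a corner are not continued. A *periodic orbit* will always mean an orbit which closes up in $\tilde P$.

The centers and side lengths of the trees are local coordinates on the space $\mathcal W_k$ of all tables. A *family* is a connected subset of $\mathcal W_k$ which in these coordinates is locally an open part of an affine subspace. A subset of a family is *thin* if it is closed and is locally a finite union of proper affine subspaces. Thin sets are nowhere dense and have measure zero.

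Let $S\subset\mathbf R^{2k}$ be a linear subspace containing a positive vector. The tables with $(a_1,b_1,\dots,a_k,b_k)\in S$ form a family $\mathcal F_S$. Indeed, two such tables can be joined by shrinking all the trees, moving the centers, interpolating the sizes and expanding again. The whole space $\mathcal W_k$ is of this form, and so is the family $\mathcal E_k$ of tables whose trees are equal squares. The common side of the squares is one of the parameters of $\mathcal E_k$.

Glue two copies of $P$ along their boundaries, and use the coordinate $z$ on the front copy and $\bar z$ on the back. The result is the *double* $D$ of the table. It is a half-translation surface of genus $k+1$ with $4k$ cone points of angle $3\pi$, and its geodesics project to billiard orbits in $P$. Its translation double cover $X$ is the usual unfolding, made of four copies of $P$. Unfolding $\tilde P$ in the same way gives a $\mathbf Z^2$-cover $\tilde X$ of $X$. The periods of $X$ are affine functions of the coordinates of the table.

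Let $\mathcal Q$ be the space of half-translation surfaces with $4k$ cone points of angle $3\pi$ and no other singularities. Such a surface is determined by its translation double cover. To see this, note that two admissible deck involutions differ by a translation automorphism fixing a point of angle $6\pi$. This automorphism has order 1 or 3, so the involutions are conjugate. Thus $\mathcal Q$ is a closed $GL^+_2(\mathbf R)$-invariant subset of a stratum of translation surfaces.

Put $g_t=\mathrm{diag}(e^t,e^{-t})$, and let $r_\theta$ be the rotation which makes the direction $\theta$ vertical. We use the following known results.

**(A)** A closed $GL_2^+(\mathbf R)$-invariant set $\mathcal B\subset\mathcal Q$ is locally, in period coordinates, a finite union of complex linear subspaces ([EM] and [EMM, Theorem 2.2]).

**(B)** If $\mathcal B$ is as in (A) and $Y\in\mathcal Q\setminus\mathcal B$, there is a compact set $K\subset\mathcal Q\setminus\mathcal B$ such that, for every large $t$, we have $g_tr_\theta Y\in K$ for at least half of the directions $\theta$ ([EMM, Proposition 2.13] and Markov's inequality).

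**(C)** If $Y\in\mathcal Q$ and $U$ is an open set meeting $SL_2(\mathbf R)Y$, then for almost every $\theta$ there are arbitrarily large $t$ with $g_tr_\theta Y\in U$ [CE].

**(D)** On a compact translation surface the flow in almost every direction is uniquely ergodic [KMS]. The number of maximal cylinders of circumference at most $L$ is $O(L^2)$ [M].

## 3. Results

All closed geodesics below avoid the cone points. We call a surface in $\mathcal Q$ *separating* if it carries a closed geodesic which cuts it into two pieces. A primitive closed geodesic is a leaf of a directional foliation and hence is simple, so it separates exactly when it is homologous to zero. We call a table separating if its double is.

One such geodesic has the following consequences.

**Theorem 2.** *Let $P$ be separating. Every nonempty open subset of the phase space is met by a sequence of periodic orbits whose projections become uniformly distributed in $P$.*

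Periodic orbits come in bands of parallel orbits. Let $N(L)$ be the number of maximal bands, modulo $\mathbf Z^2$, which contain an orbit of length at most $L$.

**Theorem 3.** *If $P$ is separating, there are $c,C>0$ such that $cL^2\le N(L)\le CL^2$ for all large $L$.*

**Theorem 4.** *If $P$ is separating, then in almost every direction almost every orbit in $\tilde P$ returns arbitrarily close to its initial point, with its initial velocity, at arbitrarily large times.*

It remains to find separating tables.

**Theorem 5.**

*(a) Every table with one tree is separating.*

*(b) For every $k$, the tables which are not separating form a thin subset of $\mathcal W_k$, and they meet $\mathcal E_k$ in a thin subset of $\mathcal E_k$.*

*(c) Fix any $a,b<1/2$. Among the tables whose trees all have size $a\times b$, and in which every horizontal and every vertical line meets at least two of the $k$ trees, almost every one is separating.*

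Theorem 1 is a consequence of theorems 2 and 5(b). Part (b) also shows that, for all but countably many sizes, almost every placement of $k$ equal squares is separating.

*Question:* are the periodic orbits dense for every periodic table? The tables with rational coordinates seem to be the first case to examine.

## 4. Proofs of theorems

Let $\mathcal B\subset\mathcal Q$ be the set of surfaces which are not separating. We call these surfaces, and the corresponding tables, *bad*. A cylinder persists, with its homology class, under small deformations and under linear maps. Hence $\mathcal B$ is closed and $GL_2^+(\mathbf R)$-invariant, so (A) and (B) apply to it.

A separating closed geodesic of $D$ projects to a loop which is homologous to zero in $\mathbf T^2$, and therefore contractible. It thus gives a periodic orbit, and its lifts to $X$ close up in $\tilde X$. This property does not depend on a marking of the surface, so it can be detected by returns to an open subset of $\mathcal Q$. The use of cylinders with a property of this kind is due to Avila and Hubert [AH], and the next lemma and the proof of theorem 4 follow their method.

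**Lemma 1.** *Let $P$ be separating. There is $A>0$ such that for almost every $\theta$ one can find numbers $T_n\to\infty$ and $\delta_n\to0$, and cylinders $C_n\subset X$ of area at least $A$, with the following properties.*

*(i) The closed geodesics of $C_n$ close up in $\tilde X$, and their directions tend to $\theta$.*

*(ii) For $x\in C_n$, the orbit of $x$ in direction $\theta$ is defined up to time $T_n$. It stays within $\delta_n$ of the closed geodesic through $x$, parametrized with constant speed by $[0,T_n]$. The same is true of the lifts of these two curves to $\tilde X$ from a common point.*

**Proof:** Rotate $D$ so that a separating cylinder, of circumference $\ell$ and width $w$, becomes vertical. Every surface in a small neighborhood $U$ of the rotated surface has a separating cylinder of width greater than $w/2$, with holonomy $\pm(p,q)$ satisfying
$$|p|<w/8,\qquad \ell/2<q<2\ell .$$
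By (C), for almost every $\theta$ there are $t_n\to\infty$ with $g_{t_n}r_\theta D\in U$.

Lift the cylinder to $g_{t_n}r_\theta X$ and take its middle half. This has area at least $A:=w\ell/8$, and its points are farther than $w/8$ from the boundary of the cylinder. Place the origin at any one of these points. The triangle with vertices $(0,0)$, $(0,q)$, $(p,q)$ then develops into the cylinder. One of its sides is a vertical orbit, and another is the closed geodesic.

Now apply $(g_{t_n}r_\theta)^{-1}$, and let $C_n$ be the image of the middle half. Its area is unchanged. The legs of the triangle now have lengths $T_n=e^{t_n}q$ and $\delta_n=e^{-t_n}|p|$. The closed geodesics of $C_n$ cover separating geodesics of $D$, and the triangle lifts to $\tilde X$. This gives (i) and (ii). ∎

**Proof of theorem 2:**

We compare the periodic orbits with the orbits of a uniquely ergodic direction, as in [BGKT]. The given open set contains a product $O\times I$, where $O$ is a small disc in the interior of $\tilde P$ and $I$ is an arc of directions. By (D), we can choose a uniquely ergodic direction $\theta\in I$ which contains no saddle connection and satisfies lemma 1.

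The time averages of a continuous function on $X$ along regular orbit segments in direction $\theta$ converge uniformly to its space average. By (ii), closed geodesics $\gamma_n\subset C_n$ therefore become uniformly distributed in $X$, and their projections become uniformly distributed in $P$.

In particular, for large $n$ the geodesic $\gamma_n$ enters the copy of $O$ on the unreflected sheet of $X$. By (i) its direction lies in $I$. A suitable $\mathbf Z^2$-translate of the corresponding periodic orbit thus meets $O\times I$. ∎

**Proof of theorem 3:**

Each band gives one or two maximal cylinders of $D$, and the lengths agree up to a factor of two. By (D), there is $C_0$ such that for every $R$ at most $C_0R^2$ maximal cylinders of $D$ have circumference at most $R$. This proves the upper bound.

Let $K$ be the compact set given by (B) for $Y=D$. By compactness there is $\ell$ such that every surface in $K$ has a separating closed geodesic of length at most $\ell$. Put $L=\ell e^t$ with $t$ large. For a set of $\theta$ of measure at least $\pi$, the surface $D$ then has a separating cylinder whose holonomy $v$ satisfies $|v|\le L$ and has component at most $\ell e^{-t}$ perpendicular to $\theta$.

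A given $v$ serves a set of directions of measure at most $2\pi\ell e^{-t}/|v|$. Summing over the separating maximal cylinders, we obtain
$$\sum_{|v|\le L}\frac1{|v|}\ \ge\ \frac{L}{2\ell^2}.$$
By summation by parts, the terms with $|v|\le\varepsilon L$ contribute at most $2C_0\varepsilon L$. Take $\varepsilon=1/(8C_0\ell^2)$. The remaining terms add up to at least $L/(4\ell^2)$, and each is at most $1/(\varepsilon L)$. So there are at least $\varepsilon L^2/(4\ell^2)$ of them. ∎

**Proof of theorem 4:**

Let $\theta$ be an ergodic direction on $X$ which satisfies lemma 1. Let $R\subset X$ be the set of points whose lifts to $\tilde X$ are forward recurrent. This set is measurable and invariant under the flow.

If $x\in C_n$, then at time $T_n$ a lift of $x$ has returned to within $\delta_n$ of its starting point. Hence $R$ contains every point which belongs to infinitely many $C_n$, and these points have area at least $A$. By ergodicity $R$ has full measure. ∎

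Theorem 5 needs three more lemmas. The first reduces the problem to finding a single example in each family.

**Lemma 2.** *In any family, either all the tables are bad or the bad tables form a thin set.*

**Proof:** The periods are affine in the coordinates of the table. So by (A) the set $E$ of bad tables is closed and is locally a finite union of affine subspaces. At a limit of interior points of $E$, one of these finitely many subspaces has interior, and so it fills a whole neighborhood. Thus the interior of $E$ is both open and closed. Since a family is connected, this interior is empty or is the whole family. ∎

**Lemma 3.** *Every table with one tree is separating. Each of the families $\mathcal E_2$ and $\mathcal W_k$ contains a separating table.*

**Proof:** We begin with a symmetry argument. Suppose that a half-turn $\iota$ of the plane preserves $\tilde P$, and that $P/\iota$ is a disc. Let $\iota$ act on both sheets of $D$. The quotient $D/\iota$ is a sphere, so $\iota$ acts by $-1$ on $H_1(D,\mathbf R)$.

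Suppose further that $\iota$ maps a periodic orbit, not parallel to an axis, to itself and preserves its orientation. Lift the orbit to $D$ with its links of positive slope on the front and its links of negative slope on the back. A half-turn preserves slopes, so the resulting closed geodesic $\gamma$ satisfies
$$[\gamma]=\iota_*[\gamma]=-[\gamma].$$
Hence $[\gamma]=0$, and the table is separating.

*One tree.* Let the tree have size $a\times b$. Rescaling the two axes preserves the law of reflection. We may therefore use coordinates $(u,v)$ in which the gaps between neighboring trees have width one and one tree is $[0,2\alpha]\times[0,2\beta]$, where
$$\alpha=\frac{a}{2(1-a)},\qquad \beta=\frac{b}{2(1-b)} .$$
The corridor $[0,2\alpha]\times[-1,0]$ below this tree and the corridor $[-1,0]\times[0,2\beta]$ to its left both open into the square $[-1,0]^2$.

Let $m=\lfloor\alpha\beta\rfloor+1$, and consider the segment from $(\alpha,-m)$ to $(-1,\beta)$. It meets the axes at
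$$\Big(0,\,-\frac{m-\alpha\beta}{1+\alpha}\Big)\qquad\text{and}\qquad\Big(-\frac{m-\alpha\beta}{m+\beta},\,0\Big).$$
Since $0<m-\alpha\beta\le1$, these are interior points of the right side and of the top side of the square.

Fold the part of the segment with $u>0$ into the horizontal corridor, by reflections in the lines $v\in\mathbf Z$. We obtain a billiard path which avoids the corners. It starts on a horizontal wall at $u=\alpha$ and ends on a vertical wall at $v=\beta$.

The reflections in the lines $u=\alpha$ and $v=\beta$ preserve $\tilde P$, and they continue the path across its endpoints according to the law of reflection. The path and its three images therefore form a periodic orbit. Each reflection reverses the orientation of this orbit, so their product $\iota$ preserves it. This product is the half-turn about the center of the tree, and $P/\iota$ is a disc. The table is separating.

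*Two equal squares.* Take squares of small side $s$ centered at $\pm z+\mathbf Z^2$, where $z=(1/3,2/3)$. Put
$$p=(1/3,\;2/3-s/2),\qquad q=(2/3-s/2,\;1/3).$$
These are the midpoints of the bottom side of the tree at $z$ and of the left side of the tree at $(1,1)-z$. The sides of the parallelogram $p,q,-p,-q$ have slopes $\pm1$. For $s=0$ no tree center lies in the interior of a side, so for small $s$ the parallelogram is a periodic orbit. The half-turn $\iota$ about the origin preserves it, with its orientation. Since $\iota$ exchanges the two trees of $P$, the quotient $P/\iota$ is again a disc.

*The family $\mathcal W_k$.* Start from a table with one tree and a separating geodesic $\gamma$ on its double. Choose a small half-disc $H$, resting on a side of the tree, whose double misses $\gamma$. The double of $H$ is connected, so it is disjoint from one of the two pieces bounded by $\gamma$. Plant $k-1$ trees in the interior of $H$. That piece is unchanged in the double of the new table, and so $\gamma$ still separates. ∎

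The last example has trees of very different sizes. To reach equal squares, we show that a family of bad tables in which the trees can be moved extends to one in which they can also be resized. We use independent twists of cylinders, a technique of Smillie–Weiss [SW] and Wright [W].

Suppose that the horizontal sides of the trees lie at distinct levels. A *bridge of type* $(i,j)$, where $i\ne j$, is a maximal rectangle in $P$ swept out by horizontal segments running from the right side of tree $i$ to the left side of tree $j$. The table is the union of its bridges, of similar rectangles joining a tree to itself, and of horizontal annuli meeting no tree. This decomposes $D$ into horizontal cylinders, and the combinatorics of the decomposition is locally constant. A bridge is *single* if no other bridge has the same type.

Suppose that the line through the top side of tree $i$ meets at least two other trees. Let $j$ and $l$ be the first trees it meets to the left and to the right, so that $j\neq l$. Bridges of types $(j,i)$ and $(i,l)$ lie just below this line, and a bridge of type $(j,l)$ lies just above it. If these three bridges are single, we call the top side *free*.

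**Lemma 4.** *Let $\mathcal F$ be a family of bad tables which is locally invariant under translations of the individual trees. Suppose that the top side of tree $i$ is free in $P\in\mathcal F$, and let $e$ be the vector in parameter space which raises this side. Then all the tables close to $P$ in the affine space spanned by $\mathcal F$ and $e$ are bad.*

**Proof:** Let $m_C$ be the ratio of the height of a horizontal cylinder $C$ to its circumference. Vary the abscissas $x_1,\dots,x_k$ of the trees, keeping the other coordinates fixed. The heights do not change. The cylinder over a bridge of type $(r,s)$ has circumference $2(x_s-x_r)+\mathrm{const}$, and the remaining circumferences are constant.

Circumferences of different types are not proportional. For the types $(r,s)$ and $(s,r)$ the ratio would have to be $-1$, whereas both circumferences are positive. Let $C_1,C_2,C_3$ be the cylinders over our three single bridges, in the order $(j,i)$, $(i,l)$, $(j,l)$. Then each $m_{C_\nu}$, as a rational function of $x$, has a polar hyperplane which it shares with no other $m_C$. Hence, for almost every $P'\in\mathcal F$ near $P$, no rational linear relation among the numbers $m_C$ involves $C_1$, $C_2$ or $C_3$.

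Fix such a $P'$. The horizontal shear of parameter $t$ twists each cylinder $C$ by $tm_C$ full turns. By Kronecker's theorem, the closure of the shear orbit contains every surface obtained by twisting $C_1,C_2,C_3$ arbitrarily and leaving the other cylinders alone. Since $\mathcal B$ is closed and invariant, all these surfaces are bad.

Twisting by distances $\zeta_1,\zeta_2,\zeta_3$ adds $\sum\zeta_\nu\xi_\nu$ to the periods, where the $\xi_\nu$ are fixed real cohomology classes. The same formula makes sense for small complex $\zeta_\nu$, and then $\operatorname{Im}\zeta_\nu$ is added to the height of $C_\nu$. By (A), the small $\zeta\in\mathbf C^3$ which give bad surfaces form a finite union of complex subspaces. This union contains all small real $\zeta$, so it contains all small $\zeta$.

Now take $\zeta=\sqrt{-1}\,(t,t,-t)$. The two lower bridges gain height $t$ and the upper bridge loses it, which produces the double of $P'+te$. Thus $P'+te$ is bad for all small $|t|$. By Fubini's theorem, the bad tables have positive measure in a small ball about $P$ in the enlarged affine space. By lemma 2 they fill this ball. ∎

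Exchanging the axes gives the same lemma for the right sides of the trees.

**Proof of theorem 5:**

Part (a) is contained in lemma 3. Lemmas 2 and 3 give part (b) for $\mathcal W_k$, $\mathcal E_1$ and $\mathcal E_2$.

Let $k\ge3$. We claim that no family $\mathcal F_S$ consists entirely of bad tables. Suppose that one does, and fix a tree $i$. Make all the trees very small. Choose two other trees $j$ and $l$, and put $j,i,l$ in disjoint vertical columns, in this order from left to right. Put the bottom sides of $j$ and $l$ slightly below the top side of $i$. Put the remaining trees in separate horizontal rows away from these three, and make all the levels distinct.

In this table there is exactly one bridge of each of the types $(j,i)$, $(i,l)$ and $(j,l)$, so the top side of $i$ is free. Let $S'$ be spanned by $S$ and the coordinate vector of $b_i$. By lemma 4 the family $\mathcal F_{S'}$ contains an open set of bad tables, and by lemma 2 all its tables are bad. Repeating this for every height and every width, we conclude that all of $\mathcal W_k$ is bad. This contradicts lemma 3 and proves the claim. Applying lemma 2 to $\mathcal E_k$ completes part (b).

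For part (c), suppose that the bad tables have positive measure among those described. By lemma 2 we can choose one of them, $P$, such that all nearby placements of the same trees are bad. We can also require that no two parallel sides in $P$ lie on a common line.

The horizontal lines just above the top side of a tree meet at least two other trees, and hence so does the line through that side. Moreover, every bridge is single. To see this, project the trees to the vertical circle. Their images are arcs of the same length $b<1/2$, so the arcs of two trees $r$ and $s$ overlap in at most one interval $J$. The arc of a third tree is too long to lie inside $J$, so it meets $J$, if at all, in an interval containing an endpoint of $J$. The levels at which no tree stands between $r$ and $s$ therefore form at most one interval.

Thus all the top sides in $P$ are free, and similarly all the right sides. Applying lemma 4 at $P$ a total of $2k$ times, we find that a neighborhood of $P$ in $\mathcal W_k$ is bad. This contradicts part (b). ∎

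*Question:* is every table separating? A positive answer would extend theorems 2–4 to all the tables in $\mathcal W_k$.
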